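# The Relative Lyapunov Indicator: A Rigorous Growth Law with Applications to Symplectic Mappings and Planetary Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Relative Lyapunov Indicator (RLI) is a chaos detection method that has so far been justified by numerical experiments. We prove a law for its time behaviour. For initial separation $\delta$ and almost every bounded orbit, the RLI after $n$ steps equals $\min\{1,\delta e^{\lambda n}\}$ to leading logarithmic order for $n$ of order $\log(1/\delta)$, where $\lambda$ is the largest Lyapunov exponent. Hence the time at which it crosses a threshold determines $\lambda$. On KAM tori it has an explicit plateau proportional to $\delta$. No uniform hyperbolicity or mixing is assumed. The results hold for all coupled standard-like mappings with a trigonometric polynomial potential, in every dimension. They also hold for the planar circular restricted three-body problem, for all but finitely many mass ratios and all but countably many sampling steps.

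## 1 Introduction

The phase space of a Hamiltonian system is usually shared between ordered and chaotic orbits, and stability studies of planetary systems depend on telling them apart. The classical tool is the largest Lyapunov exponent [1]. Faster variational indicators include the FLI, the MEGNO and the SALI, whose behaviour has been explained analytically [2, 3, 4].

The RLI was introduced in [5, 6] and reviewed by Sándor and Maffione [7]. Their experiments show an almost constant RLI on ordered orbits, proportional to the initial separation. On chaotic orbits they show rapid growth to a level that hardly depends on the separation. They point out that no strict theory of this behaviour is available. The comparative studies [8, 9] are also numerical, and choose the thresholds empirically. More recent indicators compare Lagrangian descriptors of neighbouring orbits [10]. The closest analytical work that we know is Thiffeault's asymptotic study of the derivatives of finite-time exponents with respect to the initial condition [11].

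The main difficulty is a lower bound. The RLI is a difference, and its two terms may cancel. For Arnold's cat map every orbit is chaotic, yet the RLI vanishes identically. Such cancellations must be excluded in concrete systems, for which very little is known about the chaotic region.

We exclude them by showing that finitely many consecutive lengths of a deviation vector locally determine both the orbit and the vector. This viewpoint, and the dimension count in Sect. 3, come from the embedding and observability theorems of Takens, Aeyels and Sontag [12, 13, 14]. Those theorems require generic observables or generic experiments, whereas here both the system and the observable are prescribed. For mappings we replace genericity by Ax's transcendence theorem [15], and for flows by a computation at one equilibrium.

After stating the results, we derive the time behaviour of the RLI in Sect. 2. Sections 3 and 4 treat mappings and continuous systems, and Sect. 5 lists the strengths and limits of the method.

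### 1.1 Definition of the RLI

Let $M$ be $\mathbb R^{2d}$, a cylinder or a torus, with a constant scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $U\subset M$ be open, and let $f:U\to M$ be injective, real-analytic and volume-preserving. For a flow, $f$ is the time-$h$ map, where $h$ is the sampling step. An orbit is *bounded* if it stays in a compact subset of $U$.

Choose unit vectors $\eta,\xi$ and a separation $\delta>0$, and let $y=x+\delta\eta$. Write

$$x_n=f^n(x),\quad y_n=f^n(y),\quad \xi_n=Df^n(x)\xi,\quad \xi_n'=Df^n(y)\xi,\quad \eta_n=Df^n(x)\eta .$$

The smoothed RLI of [7] is

$$R_n=\frac1n\sum_{j=1}^n\frac{|\Delta_j|}{j},\qquad \Delta_j=\log|\xi'_j|-\log|\xi_j| .$$

For flows this differs from the formula of [7] by a constant factor. Statements about $R_n$ refer to those $n$ for which the shadow orbit $y_n$ exists. Note that $nR_n$ is nondecreasing.

Fix $N\ge1$, let $U_N$ be the domain of $f^N$, and put

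$$\Lambda(x,\xi)=\big(\log|Df^j(x)\xi|\big)_{j=0}^N .$$

The derivative of $\Lambda$ in the direction $(\eta,\zeta)$ has components $\langle\xi_j,\zeta_j\rangle/|\xi_j|^2$, where

$$\zeta_j=Df^j(x)\zeta+D^2f^j(x)(\eta,\xi).$$

**Definition.** A point $x\in U_N$ is *blind* if there are $\xi\ne0$ and $(\eta,\zeta)\neq(0,0)$ with

$$\langle\xi_j,\zeta_j\rangle=0,\qquad j=0,\dots,N. \tag{1}$$

The map $f$ is *resolving* if, for some $N$, all blind points lie in the zero set $\Sigma$ of an analytic function $P$ on $U_N$ that does not vanish identically on any component.

### 1.2 Properties of the RLI

The mappings that we treat are

$$q'=q+p,\qquad p'=p+F(q'),\qquad F=F_0-\nabla V,\qquad V(q)=\sum_{k\in S}V_ke^{ik\cdot q}, \tag{2}$$

on $\mathbb T^{2d}$. Here $F_0$ is constant, $V$ is real, $S\subset\mathbb Z^d\setminus\{0\}$ is finite, and every $V_k\ne0$. We call (2) *coupled* if $S$ spans $\mathbb R^d$ and cannot be split into two nonempty, mutually orthogonal subsets.

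**Theorem 1.** *The following systems are resolving.*

*(a) Every coupled mapping (2), for every scalar product, with $N=(d+2)(6d-1)$.*

*(b) The planar circular restricted three-body problem, with the standard norm in rotating positions and velocities, for all but finitely many mass ratios.*

*(c) The Hénon–Heiles system, for every scalar product outside a finite union of proper linear subspaces.*

*In (b) and (c), at most countably many steps $h$ are excluded for each system.*

Part (a) includes all three test mappings of [7] at all nonzero parameter values.

The next theorem says that the RLI registers every separation of the two orbits, however late or slowly it occurs. It therefore applies to sticky orbits too.

**Theorem 2.** *Let $f$ be resolving. For almost every $x$ with a bounded orbit there are $c,\kappa,\delta_0>0$ such that*

$$R_m\ \ge\ \frac{c}{m\,n^{\kappa}}\,\min\{1,\operatorname{dist}(x_n,y_n)\}$$

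*for all unit $\eta,\xi$, all $\delta\le\delta_0$, all $n\ge1$ and all $m\ge n+N$.*

Our main result is the growth law. Put $\ell=\log(1/\delta)$.

**Theorem 3.** *Let $f$ be resolving. Let $\nu$ be either the volume on the set of bounded orbits, or an ergodic invariant probability with compact support in $U$ and $\nu(\Sigma)<1$. For $\nu$-almost every $x$, with largest Lyapunov exponent $\lambda\ge0$, there is a proper subspace $E(x)$ with the following property. For all unit $\eta,\xi\notin E(x)$ and every $\varepsilon>0$ there are $C,n_0,\delta_0$ such that*

$$\frac{\delta^{\varepsilon}}{n}\min\{1,\delta e^{\lambda n}\}\ \le\ \min\{1,R_n\}\ \le\ C\,\delta\, e^{(\lambda+\varepsilon)n} \tag{3}$$

*for all $\delta\le\delta_0$ and $n\ge n_0$. Consequently, for every $\tau>0$,*

$$\lim_{\delta\to0}\frac{\log\min\{1,R_{\lfloor\tau\ell\rfloor}\}}{\log\delta}=\max\{0,\,1-\lambda\tau\}. \tag{4}$$

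*Moreover, if $0<\gamma<1$ and $T_\gamma=\inf\{n:R_n\ge\delta^\gamma\}$, then*

$$\lim_{\delta\to0}\frac{(1-\gamma)\,\ell}{T_\gamma}=\lambda . \tag{5}$$

Formula (4) contains both empirical rules of [7]. The RLI is $\delta^{1+o(1)}$ when $\lambda=0$, and it is $\delta^{o(1)}$ on a chaotic orbit once $\tau\ge1/\lambda$. Formula (5) shows that every threshold $\delta^\gamma$ is asymptotically correct, and that it measures the exponent as well as detecting it.

On KAM tori we obtain an exact asymptotic formula over much longer times. It is stated as Theorem 4 in Sect. 2.4.

## 2 The time behaviour of the RLI

In this section $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 A local estimate

Define

$$\sigma(x)=\min\Big\{1,\ \min_{|\xi|=1,\ |\eta|+|\zeta|=1}\big|D\Lambda(x,\xi)(\eta,\zeta)\big|_\infty\Big\}.$$

This function is continuous and vanishes exactly at the blind points. We measure the distance between the two orbits by

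$$\rho_n=\operatorname{dist}(x_n,y_n)+\frac{|\xi_n'-\xi_n|}{|\xi_n|}.$$

For small $\delta$ we have $\rho_0=\delta$.

**Lemma 1.** *For a bounded orbit $(x_n)$ there are constants $c_1,C_1>0$, independent of $n,\delta,\eta,\xi$, with the following properties.*

*(i) If $\rho_n\le c_1$, the shadow orbit exists up to time $n+N$, and $|\Delta_n|\le C_1\rho_n$ and $\rho_{n+1}\le C_1\rho_n$.*

*(ii) If $\rho_n\le c_1\sigma(x_n)$, then for all $m\ge n+N$,*

$$mR_m\ge\frac{\sigma(x_n)\,\rho_n}{2(n+N)} .$$

*Proof.* The orbit closure is a compact subset of $U_N$. On a neighbourhood of it, $f$, $Df$ and $(Df)^{-1}$ are Lipschitz, which gives (i).

On the same neighbourhood, $\Lambda$ has bounded second derivatives for $\frac12\le|\xi|\le2$. Moreover

$$(\Delta_n,\dots,\Delta_{n+N})=\Lambda\big(y_n,\xi_n'/|\xi_n|\big)-\Lambda\big(x_n,\xi_n/|\xi_n|\big).$$

By Taylor's formula, some entry has modulus at least $\sigma(x_n)\rho_n-C\rho_n^2$. This is at least $\sigma(x_n)\rho_n/2$ if $c_1$ is small. Since $\Delta_0=0$, that entry appears in the sum $mR_m$, divided by an index at most $n+N$. ∎

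### 2.2 Separating orbits: proof of Theorem 2

Fix a compact subset of $U$, and let $B$ be the set of points whose forward orbits stay in it. Then $B$ is compact and $f(B)\subset B$. The volume restricted to $B$ is invariant, because $f$ is injective and preserves volume. Countably many such sets cover all bounded orbits.

Cover $B$ by finitely many closed balls in $U_N$. On each ball $\sigma$ is subanalytic and vanishes only where $P$ does. The Łojasiewicz inequality [16, Theorem 6.4] therefore gives $\sigma\ge c|P|^a$ for some $a>0$. By the Weierstrass preparation theorem, the part of each ball where $|P|<s$ has volume at most $Cs^b$, for some $b>0$.

With $\kappa_0=2a/b$, invariance yields

$$\operatorname{vol}\{x\in B:\sigma(x_j)<j^{-\kappa_0}\}\le Cj^{-2}.$$

Almost every orbit avoids the null set $\Sigma$. Hence, by the Borel–Cantelli lemma, for almost every $x\in B$ there is $c>0$ with

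$$\sigma(x_j)\ge t_j:=c\,(j+1)^{-\kappa_0}\qquad\text{for all }j\ge0 .$$

Let $\delta\le c_1t_0$ and fix $n\ge1$. If $\rho_j\le c_1t_j$ for all $j\le n$, Lemma 1(ii) at time $n$ gives

$$mR_m\ge \frac{t_n\operatorname{dist}(x_n,y_n)}{2(n+N)} .$$

Otherwise, let $j+1\le n$ be the first time at which this inequality for $\rho$ fails. Then $\rho_j\le c_1t_j$, and Lemma 1(i) gives $\rho_j\ge c_1t_n/C_1$. Lemma 1(ii) at time $j$ now gives

$$mR_m\ge \frac{c_1t_n^2}{2C_1(n+N)} .$$

In both cases the theorem holds with $\kappa=2\kappa_0+1$. ∎

### 2.3 The initial separation and the threshold: proof of Theorem 3

We may assume that $\nu$ is a finite invariant measure on a compact set. Almost every $x$ has the following three properties, for every $\varepsilon>0$.

**(A)** There is a proper subspace $E(x)$ such that $|\eta_j|,|\xi_j|\ge ce^{(\lambda-\varepsilon)j}$ whenever $\eta,\xi\notin E(x)$.

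This is Oseledets' theorem [17]. Volume preservation gives $\lambda\ge0$.

**(B)** $\|Df^k(x_j)\|\le C_0\,e^{\varepsilon j+(\lambda+\varepsilon)k}$ for all $j,k\ge0$.

To see this, put $K(x)=\sup_{k\ge0}\|Df^k(x)\|e^{-(\lambda+\varepsilon)k}$, which is finite almost everywhere. The function $\log K\circ f-\log K$ is bounded. By Birkhoff's theorem $j^{-1}\log K(x_j)$ converges, and by recurrence its limit is zero.

**(C)** For some $s>0$, the orbit visits $\{\sigma\ge s\}$ with positive asymptotic frequency.

This follows from Birkhoff's theorem and the hypothesis on $\nu$. Consecutive visit times then have ratio tending to one. So if $j_1$ is the first visit, every interval $[(1-\varepsilon)m-C,\,m]$ with $m\ge j_1$ contains a visit time.

*The linear regime.* While $r_j=y_j-x_j$ is small,

$$r_{j+1}=Df(x_j)r_j+O(|r_j|^2),\qquad \xi'_{j+1}=Df(x_j)\xi_j'+O(|r_j|\,|\xi_j'|).$$

Suppose that $|r_i|/\delta$ and $|\xi_i'|$ are at most $2C_0e^{(\lambda+\varepsilon)i}$ for all $i<j$. Variation of constants and (B) give

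$$\Big|\frac{r_j}{\delta}-\eta_j\Big|+|\xi_j'-\xi_j|\le C\delta\sum_{i<j}e^{\varepsilon i+(\lambda+\varepsilon)(j-i)+2(\lambda+\varepsilon)i}\le C\delta e^{(2\lambda+3\varepsilon)j}.$$

By (A), the right-hand side is at most $\frac12\min\{|\eta_j|,|\xi_j|\}$ provided that $\delta e^{(\lambda+4\varepsilon)j}\le c_2$, for a small constant $c_2$. This closes the induction. Thus the shadow orbit exists in this range, and

$$c\,\delta e^{(\lambda-\varepsilon)j}\le\rho_j\le C\delta e^{(\lambda+4\varepsilon)j}\qquad\text{whenever }\ \delta e^{(\lambda+4\varepsilon)j}\le c_2 . \tag{6}$$

*Upper bound.* Decrease $c_2$ so that $\rho_j\le c_1$ in (6). If $\delta e^{(\lambda+4\varepsilon)n}\le c_2$, Lemma 1(i) gives

$$R_n\le\max_{j\le n}|\Delta_j|\le C\delta e^{(\lambda+4\varepsilon)n}.$$

Otherwise the same bound holds trivially for $\min\{1,R_n\}$. The upper bound in (3) is therefore valid for all $n\ge1$, after renaming $\varepsilon$.

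*Lower bound.* Let $n_0=j_1+N$. If $\lambda=0$, apply Lemma 1(ii) and (6) at time $j_1$. They give $nR_n\ge c\delta$ for $n\ge n_0$ and small $\delta$, which suffices.

If $\lambda>0$, put

$$m=\min\Big\{n-N,\ \frac{(1-\varepsilon)\ell}{\lambda+4\varepsilon}\Big\}.$$

For $j\le m$ and small $\delta$, estimate (6) applies and gives $\rho_j\le C\delta^\varepsilon\le c_1s$. By (C) there is a visit time $j\le m$ with

$$j\ge\min\{n,\ell/\lambda\}-O(\varepsilon\ell)-C,$$

where the constant in $O(\cdot)$ depends only on $\lambda$. Lemma 1(ii) at this time gives, for small $\delta$,

$$nR_n\ge\frac{c\,\delta e^{(\lambda-\varepsilon)j}}{\ell}\ge\delta^{O(\varepsilon)}\min\{1,\delta e^{\lambda n}\}.$$

This proves (3), and (4) follows by taking logarithms.

*The crossing time.* The upper bound gives $T_\gamma\ge((1-\gamma)\ell-C)/(\lambda+\varepsilon)$, which proves (5) when $\lambda=0$.

For $\lambda>0$, take $2\varepsilon<\gamma$ and $n=\lceil(1-\gamma+2\varepsilon)\ell/\lambda\rceil$. The shadow orbit exists up to this time, by (6) with a smaller $\varepsilon$. Then (3) gives $R_n\ge\delta^{\gamma-\varepsilon}/n>\delta^\gamma$ for small $\delta$, so $T_\gamma\le n$. Letting $\varepsilon\to0$ proves (5). ∎

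The factor $\delta^{o(1)}$ cannot be replaced by a constant. In other words, the RLI of chaotic orbits is not literally independent of the separation.

**Proposition 1.** *If $U=M$ is a torus and $\eta,\xi$ are fixed, then $\sup_nR_n\to0$ in measure as $\delta\to0$.*

*Proof.* The functions $L_j(x)=j^{-1}\log|Df^j(x)\xi|$ converge almost everywhere to a bounded function $\chi$. Put $\omega_m=\sup_{j\ge m}|L_j-\chi|$. Treating $j<m$ and $j\ge m$ separately, we find

$$\sup_nR_n\le C_m\delta+\omega_m(x)+\omega_m(x+\delta\eta)+|\chi(x+\delta\eta)-\chi(x)| .$$

Translations preserve volume and act continuously on $L^1$. Integrate, let $\delta\to0$, and then let $m\to\infty$. ∎

### 2.4 Ordered orbits

Let $f$ be symplectic. Suppose that $x$ lies on an analytic invariant Lagrangian torus on which $f$ is analytically conjugate to a Diophantine rotation. By the Birkhoff normal form (see [18]), for every $m$ there are analytic coordinates $\Psi(\theta,I)$ near the torus $I=0$ in which $f$ reads

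$$(\theta,I)\mapsto(\theta+\omega(I),\,I)+O(|I|^m). \tag{7}$$

Fix $s\ge2$ and $m\ge4s+2$. Let $(\xi_\theta,\xi_I)$ and $(\eta_\theta,\eta_I)$ be the components of $\xi$ and $\eta$ in these coordinates. Put

$$v=D\omega(0)\xi_I,\qquad w=D\omega(0)\eta_I .$$

Assume $v\ne0$. This holds for almost every $\xi$ unless $D\omega(0)=0$. Define

$$G(\theta)=\log|\partial_\theta\Psi(\theta,0)v|,\qquad H(\theta,t)=\frac{|G(\theta+tw)-G(\theta)|}{t},\qquad H(\theta,0)=|\partial_wG(\theta)| .$$

**Theorem 4.** *For small $\delta$ we have $R_n\le C\delta$ for all $n\le\delta^{-s}$. If $n\to\infty$, $\delta\to0$ and $n\delta\to\tau\in[0,\infty)$, then*

$$\frac{R_n}{\delta}\longrightarrow\Phi(\tau)=\int_0^1\!\!\int_{\mathbb T^d}H(\theta,u\tau)\,d\theta\,du ,$$

*where $d\theta$ is normalized. If $w\ne0$ and the torus contains a point that is not blind, the plateau value $\Phi(0)=\int|\partial_wG|\,d\theta$ is positive.*

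*Proof.* The shadow orbit starts at $\theta'=\theta_0+O(\delta)$, $I'=\delta\eta_I+O(\delta^2)$. The coordinates $\tilde\xi$ of its deviation vector differ from $(\xi_\theta,\xi_I)$ by $O(\delta)$.

Let $j\le\delta^{-s}$. Dropping the remainder in (7) changes the action by $O(j\delta^m)$ and the angle by $O(j^2\delta^m)$. It changes each one-step Jacobian by $O(\delta^{m-s})$. The powers of the truncated Jacobian grow at most linearly, so the deviation vector changes by $O(j^3\delta^{m-s})=O(\delta^2)$.

With $\theta_j=\theta_0+j\omega(0)$, it follows that

$$\Delta_j=g_j(\theta'+j\omega(I'),I',\tilde\xi)-g_j(\theta_j,0,\xi)+O(\delta^2),$$

where

$$g_j(\theta,I,\xi)=\log\big|D\Psi(\theta,I)\big(D\omega(I)\xi_I+\xi_\theta/j,\ \xi_I/j\big)\big| .$$

Since $v\neq0$, the functions $g_j$ have uniformly bounded derivatives near the relevant arguments. Also, $g_j(\cdot,0,\xi)-G$ has Lipschitz constant $O(1/j)$. Finally, $\theta'+j\omega(I')=\theta_j+j\delta w+O(\delta+j\delta^2)$. Therefore

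$$\Delta_j=G(\theta_j+j\delta w)-G(\theta_j)+O(\delta+j\delta^2),$$

and

$$\frac{R_n}{\delta}=\frac1n\sum_{j=1}^nH(\theta_j,j\delta)+O\Big(\frac{\log(n+1)}{n}+\delta\Big).$$

The function $H$ is bounded and continuous. Boundedness gives the first claim. The limit follows from the uniform equidistribution of the rotation, applied on blocks of indices on which $j\delta$ is nearly constant.

For the last claim, observe that

$$\Lambda\big(\Psi(\theta,0),\partial_\theta\Psi(\theta,0)v\big)=\big(G(\theta+j\omega(0))\big)_{j=0}^N .$$

If $\partial_wG\equiv0$ and $w\ne0$, differentiating along $w$ shows that every point of the torus is blind. ∎

## 3 Application to symplectic mappings

We prove Theorem 1(a). Along an orbit of (2), the deviation vectors obey

$$\xi^q_j=\xi^q_{j-1}+\xi^p_{j-1},\qquad \xi^p_j=\xi^p_{j-1}+DF(q_j)\xi^q_j, \tag{8}$$

$$\zeta^q_j=\zeta^q_{j-1}+\zeta^p_{j-1},\qquad \zeta^p_j=\zeta^p_{j-1}+DF(q_j)\zeta^q_j+D^2F(q_j)(\eta_j^q,\xi_j^q), \tag{9}$$

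and $\eta_j$ also obeys (8). Here

$$DF(q)u=\sum_{k\in S}V_k(k\cdot u)\,k\,e^{ik\cdot q},\qquad D^2F(q)(w,u)=i\sum_{k\in S}V_k(k\cdot w)(k\cdot u)\,k\,e^{ik\cdot q}.$$

These recurrences make sense for any sequence $q_1,q_2,\dots$ in $\mathbb T^d$, whether or not it is an orbit. They preserve the conditions $\xi\ne0$ and $(\eta,\zeta)\ne(0,0)$. We first show that blindness is exceptional among all sequences, and then that true orbits inherit this property.

### 3.1 Arbitrary sequences

**Lemma 2.** *Let $m=d+2$. For real initial vectors with $\xi\ne0$ and $(\eta,\zeta)\ne(0,0)$, the trigonometric polynomial $\langle\xi_m,\zeta_m\rangle$ in $q_1,\dots,q_m$ is not identically zero.*

*Proof.* We first claim that $k\cdot\xi_m^q\not\equiv0$ for every $k\in S$. By (8),

$$\xi^q_{j+1}=2\xi_j^q-\xi^q_{j-1}+DF(q_j)\xi_j^q ,$$

and $\xi_j^q$ depends only on $q_1,\dots,q_{j-1}$. The coefficient of $e^{ik\cdot q_j}$ in $k'\cdot\xi^q_{j+1}$ is therefore $V_k(k'\cdot k)(k\cdot\xi_j^q)$. So $k\cdot\xi_j^q\not\equiv0$ implies $k'\cdot\xi^q_{j+1}\not\equiv0$ whenever $k'\cdot k\ne0$. This includes $k'=k$.

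Either $\xi_1^q\ne0$, or $\xi_2^q=-\xi_0^q\ne0$. Since $S$ spans $\mathbb R^d$, in both cases $k\cdot\xi_2^q\not\equiv0$ for some $k\in S$.

Join two elements of $S$ when they are not orthogonal. This graph is connected because the mapping is coupled. For a shortest path $k_0,\dots,k_l$, the matrix $(k_i\cdot k_{j+1})_{0\le i,j<l}$ is triangular with nonzero diagonal, so $l\le d$. The claim follows. It applies equally to $\eta$ if $\eta\ne0$, and to $\zeta$ if $\eta=0$, because $\zeta$ then obeys (8).

Now take $k\in S$ with $k\cdot k$ maximal. The only way to write $2k$ as a sum of two elements of $S\cup\{0\}$ is $k+k$. By (8) and (9), the coefficient of $e^{2ik\cdot q_m}$ in $\langle\xi_m,\zeta_m\rangle$ is

$$V_k^2\,|(0,k)|^2\,(k\cdot\xi^q_m)\Big[k\cdot\zeta_m^q+i\,(k\cdot\eta_m^q)(k\cdot\xi_m^q)\Big].$$

If $\eta\ne0$, the imaginary part of the bracket is not identically zero. If $\eta=0$, its real part is not identically zero. Trigonometric polynomials have no zero divisors, so the coefficient is nonzero. ∎

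**Lemma 3.** *Let $N=(d+2)(6d-1)$. There is a nonzero trigonometric polynomial $P_0(q_1,\dots,q_N)$ that vanishes on every sequence for which (1) has a real solution with $\xi\ne0$ and $(\eta,\zeta)\ne(0,0)$.*

*Proof.* Regard $(\mathbb T^d)^N$ as a product of unit circles, so that all sets below are semialgebraic. We use the dimension theory of [19, Sect. 2.8].

Fix $(\xi,\eta,\zeta)$ and divide the sequence into $6d-1$ blocks of length $d+2$. Whatever the earlier blocks are, Lemma 2 shows that the equation (1) at the end of a block restricts that block to a set of positive codimension. So the sequences satisfying (1) form a set of dimension at most $dN-(6d-1)$.

For $s,t\ne0$, the scaling

$$(\xi,\eta,\zeta)\mapsto(s\xi,\,t\eta,\,st\zeta) \tag{10}$$

preserves (1). We may thus normalize $|\xi|=1$ and $|\eta|^2+|\zeta|^2=1$. These triples form a set of dimension $6d-2$.

Hence the sequences for which some solution exists form a semialgebraic set of dimension at most $dN-1$. Its Zariski closure has the same dimension, and so does not contain the whole torus. ∎

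### 3.2 True orbits

We use the following theorem of Ax [15, Theorem 3]. *If $u_1,\dots,u_r$ are entire functions of several variables, linearly independent over $\mathbb Q$ modulo constants, then*

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})\ge r+\operatorname{rank}(\partial u_i/\partial z_j).$$

The positions along an orbit satisfy $q_{j+1}=2q_j-q_{j-1}+F(q_j)$. They are entire functions of the coordinates $(q_0,q_1)\in\mathbb C^{2d}$. With exponentials taken componentwise, let

$$\mathbb F_n=\mathbb C(q_0,q_1,e^{iq_0},\dots,e^{iq_n}).$$

The components of $q_0,\dots,q_{n+1}$ belong to $\mathbb F_n$.

**Lemma 4.** *For every $n\ge1$, the $(n+3)d$ listed generators of $\mathbb F_n$ are algebraically independent.*

*Proof.* Assume the statement for all positive indices smaller than $n$. Suppose that $\sum_{j\le n}a_j\cdot q_j$ is constant, with $a_j\in\mathbb Q^d$ not all zero. Let $j$ be the largest index with $a_j\ne0$. Then $j\ge2$, because $q_0,q_1$ are coordinates.

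The recurrence gives $a_j\cdot F(q_{j-1})\in\mathbb F_{j-2}$. By induction, the components of $e^{iq_{j-1}}$ are algebraically independent over $\mathbb F_{j-2}$. So the trigonometric polynomial $a_j\cdot F$ is constant, which means that $a_j\cdot k=0$ for all $k\in S$. Since $S$ spans $\mathbb R^d$, this forces $a_j=0$, a contradiction.

Ax's theorem therefore applies to the $(n+1)d$ components of $iq_0,\dots,iq_n$, whose Jacobian has rank $2d$. It gives $\operatorname{trdeg}\mathbb F_n\ge(n+3)d$. ∎

By Lemma 4, the analytic function $P(x)=|P_0(q_1(x),\dots,q_N(x))|^2$ is not identically zero. By Lemma 3, it vanishes at every blind point. This proves Theorem 1(a). ∎

### 3.3 The test mappings

The 2D mapping of [7] has $S=\{\pm1\}$. The two 4D mappings have

$$S=\{\pm(1,0),\pm(0,1),\pm(1,1)\}\quad\text{and}\quad S=\{\pm(1,0),\pm(0,1),\pm(1,-1)\}.$$

All three are coupled. The last one applies the kick before the drift. Rescaling by $2\pi$ and replacing $q$ by $q-p$ brings it to the form (2). This only changes the scalar product, which Theorem 1(a) allows.

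The 2D mapping is the standard map. Recent preprints [20, 21] show that $\lambda>0$ on a set of positive area when its parameter is large. Our proofs do not use this fact. Combined with it, Theorem 3 shows that the RLI detects almost every orbit of that chaotic sea and measures its exponent.

## 4 Application to continuous Hamiltonian systems

### 4.1 A criterion at one equilibrium

Let $X$ be an analytic divergence-free vector field on a connected open subset of $\mathbb R^{2d}$, with an equilibrium $z_*$. Put $A=DX(z_*)$ and $B=D^2X(z_*)$. Suppose that $A$ has eigenvalues $\pm\alpha_1,\dots,\pm\alpha_d$, with $\alpha_1,\dots,\alpha_d$ linearly independent over $\mathbb Q$.

Call $\sum n_i\alpha_i$ even or odd according to the parity of $\sum n_i$. Eigenvalues are odd, so a sum of two eigenvalues is never an eigenvalue. For eigenvalues $a,b$ with eigenvectors $v_a,v_b$, we may therefore define

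$$w_{ab}=(a+b-A)^{-1}B(v_a,v_b).$$

Extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors.

**Proposition 2.** *Suppose that, for all eigenvalues $a$ and $b$,*

$$\langle v_a,v_b\rangle\ne0\quad\text{and}\quad\langle v_a,w_{ab}\rangle\ne0 . \tag{11}$$

*Then the time-$h$ map is resolving for all but countably many $h>0$.*

*Proof.* At $z_*$ the variational equations are $\dot\xi=A\xi$, $\dot\eta=A\eta$ and $\dot\zeta=A\zeta+B(\eta,\xi)$. Their complex solutions are

$$\xi(t)=\sum_a\xi_av_ae^{at},\qquad\eta(t)=\sum_b\eta_bv_be^{bt},$$

$$\zeta(t)=\sum_b\zeta_bv_be^{bt}+\sum_{a,b}\xi_a\eta_bw_{ab}e^{(a+b)t}.$$

In $\langle\xi(t),\zeta(t)\rangle$, the first part of $\zeta$ contributes even exponents and the second part contributes odd ones.

Order the lattice $\bigoplus\mathbb Z\alpha_i$ lexicographically. Let $\xi\ne0$, and let $a$ be the largest eigenvalue with $\xi_a\ne0$.

- If $\eta\ne0$, let $b$ be the largest eigenvalue with $\eta_b\ne0$. The coefficient of $e^{(2a+b)t}$ is $\xi_a^2\eta_b\langle v_a,w_{ab}\rangle\ne0$.
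- If $\eta=0$ and $\zeta\ne0$, let $b$ be the largest eigenvalue with $\zeta_b\ne0$. The coefficient of $e^{(a+b)t}$ is $\xi_a\zeta_b\langle v_a,v_b\rangle\ne0$.

So $\langle\xi(t),\zeta(t)\rangle$ is a nonzero exponential sum. Its exponents $g$ lie in a fixed finite set, whose size we call $N$. For a small $h_*>0$ the numbers $e^{gh_*}$ are distinct. By Vandermonde's determinant, the equations (1) at $z_*$ with step $h_*$ have no *complex* solution with $\xi\ne0$ and $(\eta,\zeta)\ne(0,0)$.

The equations (1) depend on $(x,h)$ only through the tensors $J=(Df^j,D^2f^j)_{j\le N}$. The set of complex $J$ that admit such a solution is constructible, by Chevalley's theorem. It is closed in the usual topology, because (10) allows solutions to be normalized into a compact set. Hence it is Zariski closed.

Choose a polynomial $Q$ that vanishes on this set but not at $J(z_*,h_*)$, and put $P(x,h)=|Q(J(x,h))|^2$. This function vanishes at blind points. It is analytic and not identically zero on the connected open set of pairs $(x,h)$ for which the solution exists on $[0,Nh]$.

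Suppose that $P(\cdot,h)$ vanished on an open set for uncountably many $h$. Then one ball of a countable base would serve for uncountably many $h$, and these values would accumulate at one of their own members. The identity theorem would give $P\equiv0$, a contradiction. ∎

### 4.2 The restricted three-body problem

We prove Theorem 1(b). In rotating coordinates $(x,y)$ the equations are

$$\ddot x-2\dot y=\Omega_x,\qquad\ddot y+2\dot x=\Omega_y,\qquad\Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{r_1}+\frac{\mu}{r_2}.$$

Let $z_*$ be the collinear equilibrium beyond the body of mass $\mu$. In this subsection $c$ denotes the value of $(1-\mu)/r_1^3+\mu/r_2^3$ at $z_*$.

Classically $c>1$, with $c\to4$ as $\mu\to0$ and $c\to1$ as $\mu\to1$ [22]. As a nonconstant analytic and algebraic function of $\mu$, it takes each value only finitely often. It therefore suffices to verify (11) for all but finitely many $c$.

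The linearized equations have the matrix

$$L(s)=\begin{pmatrix}s^2-1-2c&-2s\\2s&s^2-1+c\end{pmatrix},\qquad\det L(s)=s^4+(2-c)s^2+(1+2c)(1-c).$$

For $c>1$ the roots are $\pm\alpha$ and $\pm\beta$, with $\alpha>0$ and $\beta$ purely imaginary and nonzero. Thus $\alpha$ and $\beta$ are independent over $\mathbb Q$. The eigenvectors are $v_a=(u_a,au_a)$, where $u_a$ is proportional to $(2a,\,a^2-1-2c)$.

Up to the nonzero factor $\pm3\big((1-\mu)/r_1^4+\mu/r_2^4\big)$, the second derivative of the force is

$$T(u,w)=(2u_1w_1-u_2w_2,\ -u_1w_2-u_2w_1).$$

Up to the same factor, $w_{ab}=(z_{ab},(a+b)z_{ab})$ with $z_{ab}=L(a+b)^{-1}T(u_a,u_b)$. The two quantities in (11) are therefore

$$(1+ab)\,u_a\cdot u_b\qquad\text{and}\qquad\big(1+a(a+b)\big)\,u_a\cdot z_{ab}. \tag{12}$$

They are rational in $a,b,c$, and hence algebraic functions of $c$. We need only show that none vanishes identically.

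The polynomials $(1+2c)(1-c)$ and $9c^2-8c$ are the constant term and the discriminant of $\det L$, viewed as a quadratic in $s^2$. Neither of them, nor their product, is a square in $\mathbb C(c)$. So the Galois group of $\det L$ is dihedral of order 8. Every ordered pair of roots is then conjugate to $(\alpha,\alpha)$, $(\alpha,-\alpha)$ or $(\alpha,\beta)$.

We check these three pairs as $c\to\infty$. Put $\epsilon=c^{-1/2}$. With relative errors $O(\epsilon^2)$ in each entry,

$$\alpha=\frac{\sqrt2}{\epsilon},\qquad\beta=\frac i\epsilon,\qquad u_{\pm\alpha}=\Big(1,\mp\frac{2\sqrt2}{3}\epsilon\Big),\qquad u_\beta=\Big(-\frac{2i}{3}\epsilon,\,1\Big).$$

The scalar prefactors in (12) are visibly nonzero. The leading terms of the remaining factors are as follows.

| $(a,b)$ | $u_a\cdot u_b$ | $u_a\cdot z_{ab}$ |
|---|---|---|
| $(\alpha,\alpha)$ | $1$ | $\epsilon^2/3$ |
| $(\alpha,-\alpha)$ | $1$ | $-\epsilon^2$ |
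| $(\alpha,\beta)$ | $-\frac23(\sqrt2+i)\,\epsilon$ | $\dfrac{2(2\sqrt2+i)}{3(-10+2\sqrt2\,i)}\,\epsilon^3$ |

In the first two rows $T=(2,0)+O(\epsilon)$, while $\epsilon^2L(2\alpha)\to\operatorname{diag}(6,9)$ and $\epsilon^2L(0)\to\operatorname{diag}(-2,1)$.

For the third row, put $a_1=-1+2\sqrt2\,i$ and $a_2=2+2\sqrt2\,i$. To leading order in each entry,

$$\epsilon^2L(\alpha+\beta)=\begin{pmatrix}a_1&-2(\sqrt2+i)\epsilon\\2(\sqrt2+i)\epsilon&a_2\end{pmatrix},\qquad T=\Big(\frac{2\sqrt2-4i}{3}\,\epsilon,\ -1\Big).$$

Solving gives

$$z_{\alpha\beta}=\Big(\frac{(2\sqrt2-2i)\,\epsilon^3}{a_1a_2},\ -\frac{\epsilon^2}{a_2}\Big).$$

Since $a_1a_2=-10+2\sqrt2\,i$, this yields the last entry of the table.

All six entries are nonzero, so Proposition 2 proves Theorem 1(b). ∎

### 4.3 The Hénon–Heiles model

The potential is $V=\frac12(x^2+y^2)+x^2y-\frac13y^3$. At the saddle $(0,1)$ the eigenvalues are $\pm i\sqrt3$ and $\pm1$. The position parts of the eigenvectors are $e_x$ and $e_y$, respectively.

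The second derivative of $\nabla V$ sends $(e_x,e_x)$, $(e_x,e_y)$ and $(e_y,e_y)$ to $2e_y$, $2e_x$ and $-2e_y$. Hence every $w_{ab}$ is nonzero.

For nonzero complex vectors $v,w$, the number $\langle v,w\rangle$ is a nonzero linear function of the real symmetric form $\langle\cdot,\cdot\rangle$. So (11) holds outside finitely many proper subspaces of forms. This proves Theorem 1(c). ∎

## 5 Discussion and summary

For the systems of Theorem 1, the following properties of the RLI are now proved.

- For almost every bounded orbit, the RLI registers any separation from a nearby shadow orbit, with a loss that is only polynomial in time (Theorem 2).
- Its dependence on the initial separation, for ordered and chaotic orbits alike, follows the single law (4).
- The threshold can be chosen as $\delta^\gamma$, without calibration on known orbits. The crossing time then gives the largest Lyapunov exponent by (5). The values $\delta=10^{-12}$ and threshold $10^{-8}$ used in [7] correspond to $\gamma=2/3$.
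- On Diophantine tori with twist, the RLI stays $O(\delta)$ for times up to any fixed power of $1/\delta$, and its plateau has an explicit value (Theorem 4).

The following limitations should be kept in mind.

- Some hypothesis on the system is necessary. The RLI vanishes identically for the cat map. It also vanishes for a product of two mappings when $\eta$ and $\xi$ lie in different factors.
- A threshold that stays fixed as $\delta\to0$ eventually misses most chaotic orbits on a torus (Proposition 1).
- The results are asymptotic and assume exact arithmetic. Their constants depend on the orbit, and we have not estimated them.
- The standard norm of the Hénon–Heiles model does not satisfy (11). That case is not settled here, nor are the triaxial halo model and the elliptic three-body problem of [7].
- In the circular three-body problem, only bounded orbits that stay away from collisions are covered.
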